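\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\SD}{{\mathcal{D}}}
\newcommand{\SE}{{\mathcal{E}}}
\newcommand{\SW}{{\mathcal{W}}}
\newcommand{\SV}{{\mathcal{V}}}
\newcommand{\SH}{{\mathcal{H}}}
\newcommand{\SK}{{\mathcal{K}}}
\newcommand{\SN}{{\mathcal{N}}}
\newcommand{\SQ}{{\mathcal{Q}}}
\newcommand{\Res}{{\mathcal{R}}}
\newcommand{\Per}{{\mathcal{P}}}
\newcommand{\Sing}{{\mathcal{S}}}
\newcommand{\HI}{{\mathcal{HI}}}
\newcommand{\FHI}{{\mathcal{FHI}}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Cyl}{\operatorname{Cyl}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\NS}{{\mathbb{S}}}
\newcommand{\D}{{\mathbb{D}}}
\newcommand{\PP}{{\mathbb{P}}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
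\newtheorem{example}{Example}

\begin{document}

\title{Resonant loops and the full $h$--principle for horizontal immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known $h$--principles for immersed loops tangent to a bracket generating distribution $\SD$ discard every singular loop. We prove that it is enough to discard the \emph{resonant} ones, which have a periodic abnormal lift annihilating $[\SD,\SD]$. Hence nothing has to be discarded if $\SD$ has step $2$, if it is generic of rank at least $3$, or if it is a generic Engel structure.

For an arbitrary Engel structure we then give a normal form for the space of loops near a resonant one. It yields a sharp range of degrees in which the $h$--principle survives, and the homology of the whole space of horizontal immersions in any Cartan prolongation.
\end{abstract}

\maketitle

\section{History of the problem and outline of the paper}

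Let $\SD$ be a bracket generating distribution. We want to compare the space $\HI(\SD)$ of immersed loops tangent to $\SD$ with its formal counterpart $\FHI(\SD)$. For contact structures the two are weakly equivalent \cite{Gr}. In general singular curves get in the way: R.~Bryant and L.~Hsu \cite{BH} showed that some of them cannot be deformed at all. \'A.~del Pino and F.~Presas proved in \cite[Theorem 2]{PP} that, if $\SD$ is Engel, the $h$--principle holds after deleting all the closed orbits of its kernel $\SW$. They also showed that it may fail if these are kept. R.~Casals and del Pino \cite{CP} obtained the same result for embeddings. J.~Mart\'inez-Aguinaga and del Pino \cite{MP} extended both theorems to distributions of constant growth, again deleting every singular loop. As for the whole space, \cite[Theorem 3]{PP} gives a bijection on $\pi_0$ for generic Engel structures, and the remark that follows it predicts the same for the higher homotopy groups.

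Our main result, Theorem \ref{thm:main}, says that only the \emph{resonant} loops need to be deleted. It applies to every bracket generating distribution on a closed manifold, of constant growth or not. In the Engel case, a closed $\SW$--orbit is resonant when its return map has conformal factor exactly $1$ at the fixed point. We deduce in Corollary \ref{cor:full} that $\HI(\SD)\to\FHI(\SD)$ itself is a weak equivalence for all distributions of step $2$, for generic distributions of rank at least $3$, and for generic Engel structures. The last case confirms the prediction of \cite{PP}. The new ingredient is Theorem \ref{thm:generic}, which pushes families off the non--resonant singular loops. Being local, it also strengthens the theorems of \cite{CP,MP} on embeddings.

Section \ref{sec:Engel} describes what the resonant loops contribute in an Engel manifold. Theorem \ref{thm:normal} reduces the local structure of $\HI(\SD)$ to a function of finitely many variables. Theorem \ref{thm:range} shows that the $h$--principle holds below degree $k$ if the developing map of each resonant orbit makes more than $k$ turns. Under a Morse--Bott condition, $\HI(\SD)$ is obtained from $\FHI(\SD)$ by attaching families of spheres (Theorem \ref{thm:clean}). As a result, the $h$--principle fails in \emph{every} Cartan prolongation, and the first degree in which it fails determines the number of turns. Lastly, Theorem \ref{thm:perturb} shows that resonance is the right condition: the full $h$--principle holds throughout an open set of Engel structures if and only if none of them has a resonant orbit. We do not treat the corresponding questions for other distributions of rank $2$.

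Several ideas come from control theory. It is classical that the second variation has infinite index when the Goh condition fails, and that in rank $2$ the index of a singular arc counts conjugate points; see \cite{AS,BH}. A.~Agrachev, F.~Boarotto and A.~Lerario \cite{ABL} used the first fact to show that strictly abnormal, non--Goh paths of corank one do not affect the sublevel sets of the energy. They work in the $W^{1,2}$--topology, where there is no rigidity, and their perturbations are not $C^1$--small. Theorem \ref{thm:generic} holds in every $C^r$--topology and in any corank. The closest precedent for Theorem \ref{thm:normal} is the quadratic normal form of Agrachev and Boarotto \cite{AB} near singular arcs with non--conjugate ends.

\section{Preliminaries} \label{sec:prelim}

\subsection{Horizontal immersions}

Throughout, $M$ is a closed connected $n$--manifold, $\SD\subset TM$ is a smooth bracket generating distribution of rank at least $2$, and $\NS^1=\R/\Z$. We fix $1\le r\le\infty$.

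\begin{definition}
$\HI(\SD)$ is the space of smooth immersions $\NS^1\to M$ tangent to $\SD$, with the $C^r$--topology. $\FHI(\SD)$ is the space of pairs $(\gamma,F)$, where $\gamma:\NS^1\to M$ is continuous and $F$ is a continuous nowhere vanishing section of $\gamma^*\SD$, with the $C^0$--topology.
\end{definition}

They are related by the map $\gamma\mapsto(\gamma,\gamma')$. The choice made in \cite{PP} is $r=1$, and in \cite{CP,MP} it is $r=\infty$. Requiring $(\gamma,F)$ to be smooth does not change the weak homotopy type of $\FHI(\SD)$.

\subsection{Controls and abnormal lifts}

Fix vector fields $X_1,\dots,X_p$ spanning $\SD$ at every point, and a smooth right inverse $\mu$ of the resulting bundle map $M\times\R^p\to\SD$. Given $x=(q,u)\in M\times L^2([0,1],\R^p)$, let $\varphi^s$ be the flow of $\sum u_i(s)X_i$ and put
\[ \gamma_x(s)=\varphi^s(q),\qquad E(x)=\gamma_x(1),\qquad P_x(s)=d_q\varphi^1\circ(d_q\varphi^s)^{-1}. \]
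We refer to both $u$ and $x$ as \emph{controls}. If $u$ is smooth and periodic and $E(x)=q$, then $\gamma_x$ is a smooth loop. Conversely, a horizontal loop $\gamma$ has the control $(\gamma(0),\mu(\gamma'))$. Both assignments are continuous when controls carry the $C^{r-1}$--topology. We use the standard formulas
\begin{align}
d_xE(\dot q,v)&=P_x(0)\dot q+\int_0^1\sum_i v_i\,P_xX_i\,ds, \label{eq:dE}\\
\frac{d}{ds}P_xY&=\sum_j u_j\,P_x[X_j,Y], \label{eq:bracket}
\end{align}
in which vector fields are evaluated at $\gamma_x(s)$. Set $|v|_*=\sup_s|\int_0^s v|$. If $y=(q,u+v)$ and $u,v$ stay in a bounded subset of $L^1$, then
\begin{equation}\label{eq:weak}
(\gamma_y,P_y)\text{ is at uniform distance }O(|v|_*)\text{ from }(\gamma_x,P_x).
\end{equation}
Indeed, embed $M$ in a euclidean space and write
\[ \gamma_y(s)-\gamma_x(s)=\int_0^s\sum(u_i+v_i)\big(X_i(\gamma_y)-X_i(\gamma_x)\big)+\int_0^s\sum v_iX_i(\gamma_x). \]
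Integrate the last term by parts and apply Gronwall's inequality. The linearised flow is handled in the same way.

\begin{definition}
An \emph{abnormal lift} of $\gamma_x$ is a path of non--zero covectors $\lambda(s)=\lambda(1)\circ P_x(s)$ annihilating $\SD$. A curve is \emph{singular} if it has an abnormal lift, and \emph{regular} otherwise. A loop is \emph{resonant} if it has an abnormal lift that satisfies $\lambda(0)=\lambda(1)$ and annihilates all the brackets $[X_i,X_j]$ at all times (the Goh condition).
\end{definition}

Abnormal lifts depend only on the curve. Indeed, two time--dependent sections of $\SD$ extending its velocity differ by a section vanishing at $\gamma(s)$, whose linearisation takes values in $\SD$. By \eqref{eq:dE}, a curve is regular exactly when $\partial_uE$ is onto. A curve containing a regular arc is regular. We write
\[ \Res\subset\Per\subset\Sing\subset\HI(\SD) \]
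for the resonant loops, the loops having an abnormal lift with $\lambda(0)=\lambda(1)$, and the singular loops. All three subsets are closed.

\begin{example}\label{ex:Engel}
Let $\SD$ be \emph{Engel}: $n=4$, $\SD$ has rank $2$, $\SE=[\SD,\SD]$ has rank $3$, and $[\SE,\SE]=TM$. Its kernel is the line field $\SW\subset\SD$ with $[\SW,\SE]\subset\SE$. Let $\lambda$ be an abnormal lift of an immersion $\gamma$. Equation \eqref{eq:bracket} with $Y\in\SD$ shows that $\lambda$ annihilates $\SE$. With $Y\in\SE$, it then shows that $\gamma'\in\SW$. Conversely, transporting an annihilator of $\SE$ along a $\SW$--orbit gives an abnormal lift. Thus $\Sing$ consists of the parametrised closed $\SW$--orbits, multiple covers included.

The linear holonomy of such an orbit acts on the line $TM/\SE$ by a scalar, its \emph{multiplier}. The orbit is resonant if and only if the multiplier is $1$. Lie brackets give isomorphisms
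\begin{equation}\label{eq:lines}
\SE/\SD\cong\SW\otimes(\SD/\SW),\qquad TM/\SE\cong\SW\otimes(\SD/\SW)^{\otimes2},
\end{equation}
so multipliers are positive. In particular, a multiple cover is resonant exactly when the underlying simple orbit is. \hfill$\Box$
\end{example}

\subsection{Negligible subsets}

Let $A$ be a closed subset of a metrisable space $X$. A \emph{relative $j$--disc} in $U\subset X$ is a map $(\D^j,\partial\D^j)\to(U,U\setminus A)$. It can be \emph{pushed off} $A$ in $U$ if it is homotopic, through such maps, to one that misses $A$. The homotopy can then be taken relative to $\partial\D^j$.

We say that $A$ is \emph{$k$--negligible} if this is possible for every open $U$ and every relative $j$--disc in $U$ with $j\le k$. For $k=\infty$ we say \emph{negligible}; it means that $U\setminus A\to U$ is a weak equivalence for every open $U$. The following criterion is essentially in \cite{To}.

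\begin{lemma}\label{lem:local}
Suppose that for every finite $j\le k$, every $x\in A$, and every open $U\ni x$, there is a neighbourhood $V\subset U$ of $x$ such that relative $j$--discs in $V$ can be pushed off $A$ in $U$. Then $A$ is $k$--negligible.
\end{lemma}
\begin{proof}
The hypothesis is trivially true at points outside $A$. Let $g$ be a relative $j$--disc in an open set $U$, with image $K$. By compactness there are $0<\delta_0<\dots<\delta_{j+1}<\operatorname{dist}(K,X\setminus U)$ such that, for $y\in K$ and $i\le j$, relative $i$--discs in the ball $B(y,2\delta_i)$ can be pushed off $A$ in $B(y,\delta_{i+1})$. Triangulate $\D^j$ by simplices whose images have diameter less than $\delta_0$.

We build the homotopy over the skeleta, keeping $\partial\D^j$ fixed, so that the track of each $i$--simplex stays within $\delta_{i+1}$ of a point of its image. The inductive step is possible because an $i$--simplex, together with the track of its boundary, is a relative $i$--disc in a ball of radius $2\delta_i$.
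\end{proof}

\subsection{Results from the literature}\label{ssec:known}

We shall use the following statements.

\begin{enumerate}
\item[(A)] \cite{LM}. The space of all horizontal loops of class $W^{1,2}$, not necessarily immersed, includes into the free loop space of $M$ as a weak equivalence.
\item[(B)] The integral representation lemma of convex integration, \cite[Section 2.4]{Gr}, \cite[Chapter 2]{Sp}. Let $B$ be a compact manifold and $O\subset B\times\R^p$ an open set whose fibres $O_b$ are connected and have convex hull $\R^p$. Let $\beta$ be a continuous section of $O$, and $u:B\to\R^p$ a continuous map equal to $\beta$ near $\partial B$. Then there is a continuous family of loops $a_t(b,\cdot):\NS^1\to O_b$, $t\in[0,1]$, constant equal to $\beta(b)$ if $t=0$ or $b\in\partial B$, such that $a_1(b,\cdot)$ has average $u(b)$.
\item[(C)] \cite{MP}; \cite{CP} in the Engel case. A \emph{formal horizontal embedding} is an embedded loop together with a homotopy of its velocity, through nowhere vanishing fields, to a section of $\SD$. If $n\ge4$, $r=\infty$, and $\SD$ has constant growth, the map from regular horizontal embeddings to formal ones is a weak equivalence.
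\item[(D)] \cite[Corollary 2.5]{CJT}. Among the distributions of a fixed rank at least $3$, there is a $C^\infty$--open and dense set for which no non--constant curve has an abnormal lift satisfying the Goh condition.
\end{enumerate}

Statement (C) is needed only for our claims about embeddings.

\section{The $h$--principle for non--resonant immersions}\label{sec:main}

\subsection{Pushing families off the singular loops}

\begin{theorem}\label{thm:generic}
$\Sing\setminus\Res$ is negligible in $\HI(\SD)\setminus\Res$.
\end{theorem}

The proof has two parts. First we push families off $\Per$, which contains the points where $\HI(\SD)$ may fail to be a manifold. Then we avoid the remaining singular loops by general position, using the next lemma. It is a variant of Sontag's universal nonsingular controls \cite{So}; compare \cite{PS,Bh}.

\begin{lemma}\label{lem:universal}
Let $J$ be a compact interval, $Z$ a finite dimensional space of smooth maps $J\to\R^p$, and $R>2n+\dim Z$. For almost every polynomial $v:\R\to\R^p$ of degree at most $R$, all curves $J\to M$ with control in $Z+v$ are regular.
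\end{lemma}
\begin{proof}
Suppose that a curve with control $u+v$ has an abnormal lift $\lambda$. Among the nested brackets of the $X_i$, take a shortest one on which $\lambda$ does not vanish identically. It has the form $[X_i,Y]$, with $\lambda(Y)\equiv0$. Choose an interior time $s$ at which $\lambda([X_i,Y])\neq0$. By \eqref{eq:bracket},
\[ 0=\frac{d^{j+1}}{ds^{j+1}}\lambda(Y)=\sum_a(u_a+v_a)^{(j)}(s)\,\lambda([X_a,Y])+\cdots,\qquad j=0,\dots,R, \]
where the dots are smooth functions of $\lambda(s)\in T^*M$ and of the derivatives of $u+v$ at $s$ of order less than $j$.

Regard these as $R+1$ equations for $(s,\lambda(s),u,v)$, on the open set where $\lambda([X_i,Y])\ne0$. They are triangular in the variables $v_i^{(j)}(s)$, so they define a submanifold of codimension $R+1$. This exceeds the dimension of $J\times T^*M\times Z$. Hence the projection of the submanifold to the space of polynomials has measure zero. There are only countably many pairs $(i,Y)$.
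\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
\textsl{Setup.} It suffices to show that $\Per\setminus\Res$ is negligible in $\HI(\SD)\setminus\Res$, and that $\Sing\setminus\Per$ is negligible in $\HI(\SD)\setminus\Per$. By Lemma \ref{lem:local} we may work near a single loop, with control $x_0=(q_0,u_0)$.

In a chart around $q_0$, set $\Delta(q,u)=E(q,u)-q\in\R^n$, for $u$ smooth and periodic. The zeroes of $\Delta$ near $x_0$ define immersed loops. By \eqref{eq:dE}, such a loop lies outside $\Per$ exactly when $d_x\Delta$ is onto. Define an alternating form with values in $\R^n$ by
\[ \Omega_x(s)(a,b)=\sum_{i,j} a_ib_j\,P_x(s)[X_i,X_j],\qquad a,b\in\R^p. \]
If $w$ has compact support in $(0,1)$, integrating \eqref{eq:dE} by parts gives
\begin{equation}\label{eq:parts}
d_x\Delta(0,w')=\int_0^1\Omega_x(w,u)\,ds.
\end{equation}

\textsl{Loops in $\Per\setminus\Res$.} As $x_0$ is not resonant, the image of $d_{x_0}\Delta$ and the values of $\Omega_{x_0}$ together span $\R^n$. We can therefore choose a finite dimensional subspace $\Lambda\subset\R^n\times C^\infty(\NS^1,\R^p)$, bump functions $\chi_1,\dots,\chi_c$ with disjoint supports in $(0,1)$, and basis vectors $e_{i_l},e_{j_l}\in\R^p$, such that
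\[ A_x:\Lambda\oplus\R^c\to\R^n,\qquad A_x(\xi,b)=d_x\Delta(\xi)+\frac12\sum_l b_l\int_0^1\chi_l^2\,\Omega_x(e_{i_l},e_{j_l})\,ds \]
is an isomorphism for $x=x_0$, and hence for $x$ in a neighbourhood. Let $K$ be a compact set of zeroes of $\Delta$ in this neighbourhood. We shall construct a homotopy of $K$ inside $\Delta^{-1}(0)$ that avoids $\Per$ at all positive times. Applied for a short time to the controls of a relative disc, it verifies the hypothesis of Lemma \ref{lem:local}.

For real $N\ge1$ put
\[ \delta(N)=\max_{x=(q,u)\in K}\ \max_{l,i}\Big|\int_0^1\chi_l\,\Omega_x(e_i,u)\exp(\sqrt{-1}\,Ns)\,ds\Big|. \]
For every finite $j\le r-1$, the functions $\chi_l\Omega_x(e_i,u)$ form a compact subset of $C^j$. Integration by parts and the Riemann--Lebesgue lemma give $N^j\delta(N)\to0$. Let $\epsilon=\epsilon(N)$ be $\sqrt{N^{1-r}\delta}+e^{-N}$ if $r$ is finite, and $\sqrt\delta+e^{-N}$ if $r=\infty$. This function is positive and continuous and, as $N\to\infty$,
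\begin{equation}\label{eq:eps}
\delta/\epsilon\to0,\qquad N^j\epsilon\to0\quad\text{for every finite }j\le r-1.
\end{equation}
For $x\in K$ and $(\xi,b)$ in the closed unit ball of $\Lambda\oplus\R^c$, define
\begin{gather*}
w=\frac1N\sum_l\chi_l(s)\big(\cos(Ns)\,e_{i_l}+b_l\sin(Ns)\,e_{j_l}\big),\\
y=x+\epsilon\,(0,w')+\frac{\epsilon^2}{N}\,\xi,\qquad G_{x,N}(\xi,b)=\frac{N}{\epsilon^2}\,\Delta(y).
\end{gather*}
By \eqref{eq:eps}, $y\to x$ in $C^{r-1}$. By \eqref{eq:weak}, $\Omega_y=\Omega_x+O(\epsilon/N)$. These estimates, and those below, are uniform in $(x,\xi,b)$.

We claim that $G_{x,N}\to A_x$ in $C^1$. First, $\partial_\xi G_{x,N}=d_y\Delta|_\Lambda\to d_x\Delta|_\Lambda$. Next, \eqref{eq:parts} at the point $y$ gives
\begin{align*}
\partial_{b_l}G_{x,N}&=\frac1\epsilon\int_0^1\chi_l\sin(Ns)\,\Omega_y\big(e_{j_l},\,u+\epsilon w'+O(\epsilon^2/N)\big)\,ds\\
&=\int_0^1\chi_l^2\sin^2(Ns)\,\Omega_x(e_{i_l},e_{j_l})\,ds+O(\delta/\epsilon)+O(1/N),
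\end{align*}
which tends to $\partial_{b_l}A_x$. Finally, when $b=0$ the vectors $w(s)$ and $w'(s)$ are parallel. Since $\Delta(x)=0$, we obtain
\[ G_{x,N}(0,0)=\frac N{\epsilon^2}\int_0^\epsilon\!\!\int_0^1\Omega_{x+t(0,w')}(w,u)\,ds\,dt=O(\delta/\epsilon)+O(1/N). \]
This proves the claim.

For large $N$, the map $\mathrm{id}-A_x^{-1}G_{x,N}$ is thus a contraction of the unit ball. So $G_{x,N}$ has a unique zero there, which is non--degenerate and depends continuously on $(x,N)$. The corresponding control $y(x,N)$ is a zero of $\Delta$ at which $d\Delta$ is onto, and it tends to $x$ uniformly on $K$. Taking $1/N$ as time, this is the required homotopy.

\textsl{Loops in $\Sing\setminus\Per$.} Now $d_{x_0}\Delta$ is onto. Choose an $n$--dimensional space $\Lambda$ on which it is an isomorphism. By \eqref{eq:dE}, we may cut off the controls in $\Lambda$ so that they vanish on a short interval $J\subset(0,1)$. The implicit function theorem gives a continuous retraction $x\mapsto x+\xi(x)$ of a neighbourhood of $x_0$ into $\Delta^{-1}(0)$, with $\xi(x)\in\Lambda$. It does not alter the control over $J$.

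Consider the controls $(q_\kappa,u_\kappa)$ of a relative disc near $x_0$. Using a partition of unity, approximate $u_\kappa$ by a family $\tilde u_\kappa$ contained in a finite dimensional space. By Lemma \ref{lem:universal} and a cut--off, there is an arbitrarily $C^\infty$--small periodic $v$ such that all curves with control $\tilde u_\kappa+v$ are regular over $J$. Apply the retraction to the linear homotopy from $u_\kappa$ to $\tilde u_\kappa+v$. The resulting homotopy ends outside $\Sing$. It is as small as we wish, so the boundary of the disc never meets $\Sing$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $\SD$ be a bracket generating distribution of rank at least $2$ on a closed manifold. Then
\[ \HI(\SD)\setminus\Res\longrightarrow\FHI(\SD) \]
is a weak homotopy equivalence, for every $1\le r\le\infty$.

If moreover $n\ge4$, $r=\infty$, and $\SD$ has constant growth, then the map from non--resonant horizontal embeddings to formal horizontal embeddings is a weak homotopy equivalence.
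\end{theorem}

Besides Theorem \ref{thm:generic}, we need the $h$--principle for regular immersions. For constant growth it is proved in \cite{MP}. We give a different argument, which does not need that hypothesis.

\begin{proposition}\label{prop:regular}
The map $\HI(\SD)\setminus\Sing\to\FHI(\SD)$ is a weak equivalence.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:generic}, $U\setminus\Sing\to U\setminus\Res$ is a weak equivalence for every open $U\subset\HI(\SD)$. Take $U=\HI(\SD)$ and use Proposition \ref{prop:regular}. For the second claim, take $U$ to be the set of embeddings and use (C).
\end{proof}

The proof of the proposition uses the following lemma twice.

\begin{lemma}\label{lem:closing}
Let $(q_\kappa,u_\kappa)\in M\times L^2$ be a compact continuous family of controls of regular closed curves. Let $u^N_\kappa$ be continuous families, bounded in $L^1$, with $\sup_\kappa|u^N_\kappa-u_\kappa|_*\to0$. Then, for large $N$, there are continuous families $c^N_\kappa$ in a fixed finite dimensional space of smooth periodic controls such that $(q_\kappa,u_\kappa^N+c^N_\kappa)$ defines a regular closed curve. They tend to zero uniformly, and $c^N_\kappa=0$ whenever $u^N_\kappa=u_\kappa$.
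\end{lemma}
\begin{proof}
By compactness, there is a finite dimensional space $\Lambda$ of smooth periodic controls on which all the maps $\partial_uE(q_\kappa,u_\kappa)$ are onto. Let $\Lambda_\kappa\subset\Lambda$ be the orthogonal complement of the kernel. Consider the maps $c\mapsto E(q_\kappa,u^N_\kappa+c)$ on a ball in $\Lambda_\kappa$ of small fixed radius. By \eqref{eq:dE} and \eqref{eq:weak} they converge in $C^1$, uniformly in $\kappa$, to diffeomorphisms onto their images sending $0$ to $q_\kappa$. Let $c^N_\kappa$ be the unique preimage of $q_\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:regular}]
Let $(\gamma_\kappa,F_\kappa)$, $\kappa\in\D^j$, be a family in $\FHI(\SD)$ whose restriction to $\partial\D^j$ comes from a continuous family in $\HI(\SD)\setminus\Sing$. We deform it, relative to $\partial\D^j$, to a family in $\HI(\SD)\setminus\Sing$. Since $(\gamma,F)\mapsto\gamma$ is a fibration, $F_\kappa$ can be carried along any deformation of $\gamma_\kappa$.

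\textsl{Step I.} By (A), we may assume that the $\gamma_\kappa$ are horizontal, with controls continuous in $M\times L^2$. They are regular near $\partial\D^j$. Choose a continuous $\rho:\D^j\to[0,1]$ that vanishes on $\partial\D^j$ and equals $1$ wherever $\gamma_\kappa$ is singular. Let $v$ be given by Lemma \ref{lem:universal} with $J=[0,1]$ and $Z=0$. Before running $\gamma_\kappa$, follow the control $v$ for time $\rho(\kappa)$ and return along the same path; then rescale the total time to $1$. This operation is continuous in $L^2$, and scaling $\rho$ joins it to the identity. Each new loop contains a regular arc, so it is regular.

\textsl{Step II.} Approximate the controls $u_\kappa$ uniformly in $L^2$ by smooth periodic ones, with a partition of unity in $\D^j$. Use $u_{\kappa/|\kappa|}$ in a thin collar and finitely many fixed smooth controls elsewhere. The approximation is continuous in $C^{r-1}$ and unchanged over $\partial\D^j$. After applying Lemma \ref{lem:closing}, we may assume that $\gamma_\kappa$ is a family of regular loops with smooth periodic controls $u_\kappa$, continuous in $C^{r-1}$. Reparametrising $\D^j$ radially, we also arrange that $u_\kappa=\mu(F_\kappa)$ near $\partial\D^j$.

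\textsl{Step III.} Apply (B) to $B=\D^j\times\NS^1$, $\beta=\mu(F)$, and
\[ O_{\kappa,s}=\Big\{a\in\R^p:\sum a_iX_i(\gamma_\kappa(s))\ne0\Big\}, \]
which is the complement of a subspace of codimension at least $2$. We obtain loops $a_t(\kappa,s,\theta)$. After convolving $a_1-u$ in the variables $(s,\theta)$, we may assume that it is smooth in them, with all derivatives continuous in $\kappa$. It still has zero average in $\theta$ and vanishes over $\partial\D^j$.

For integer $N$, set $u^N_\kappa(s)=a_1(\kappa,s,Ns)$. Then $|u^N_\kappa-u_\kappa|_*=O(1/N)$, and Lemma \ref{lem:closing} produces smooth regular loops $\gamma^N_\kappa$ converging uniformly to $\gamma_\kappa$. The uniform distance between their velocities and the fields $\sum_i(u^N_\kappa)_iX_i(\gamma_\kappa)$ tends to zero. These fields lie in a compact subset of $\SD\setminus0$ independent of $N$, and $a_t(\kappa,s,Ns)$ joins them to $F_\kappa$ in $\SD\setminus0$. Hence, for large $N$, the $\gamma^N_\kappa$ are immersions, and $(\gamma^N_\kappa,(\gamma^N_\kappa)')$ is homotopic to $(\gamma_\kappa,F_\kappa)$ relative to $\partial\D^j$.
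\end{proof}

\begin{corollary}\label{cor:full}
The map $\HI(\SD)\to\FHI(\SD)$ is a weak homotopy equivalence:
\begin{enumerate}
\item whenever $[\SD,\SD]=TM$;
\item for a $C^\infty$--open and dense set of bracket generating distributions of any given rank at least $3$;
\item for every Engel structure with no closed $\SW$--orbit of multiplier $1$, and hence for a $C^\infty$--residual set of Engel structures.
\end{enumerate}
In each case, under the hypotheses of \textup{(C)}, the space of all horizontal embeddings satisfies the $h$--principle too.
\end{corollary}
\begin{proof}
$\Res$ is empty. This is immediate in the first case and follows from (D) in the second. For the third, see Example \ref{ex:Engel} and Theorem \ref{thm:perturb} below.
\end{proof}

\section{Resonant orbits in Engel manifolds}\label{sec:Engel}

From now on $\SD$ is Engel. By Theorem \ref{thm:main}, with any coefficients,
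\begin{equation}\label{eq:split}
H_*(\HI(\SD))\cong H_*(\FHI(\SD))\oplus H_*(\HI(\SD),\HI(\SD)\setminus\Res),
\end{equation}
where the last summand is the kernel of the map to $H_*(\FHI(\SD))$. To understand it we study $\HI(\SD)$ near $\Res$.

Along a closed $\SW$--orbit $\gamma$, the linear holonomy carries the line $\SD/\SW$ at $\gamma(s)$ back to a line $\hat\gamma(s)$ in the plane $\SE/\SW$ at $\gamma(0)$. This is the \emph{developing map}. Count the times $s\in(0,1)$ with $\hat\gamma(s)=\hat\gamma(0)$, and let $\tau(\gamma)$ be the maximum of this number over all choices of base point. Thus $\tau(\gamma)\geq k$ means that, from some base point, $\hat\gamma$ makes more than $k$ projective turns.

\subsection{A local model}

We first write $\SD$ in the classical Monge form along a whole orbit.

\begin{lemma}\label{lem:Monge}
Let $\gamma\in\Res$. There are a sign $\sigma$ and a local diffeomorphism $\Psi$ into $M$, defined near the axis $\{h=p=z=0\}$ of
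\[ \R^4/\big((s,h,p,z)\sim(s+1,\sigma h,\sigma p,z)\big), \]
such that $\Psi(s,0,0,0)=\gamma(s)$ and
\[ \Psi^*\SD=\ker(dh-p\,ds)\cap\ker(dz-L\,ds). \]
Here $L$ is a function with $L=0$, $dL=0$ and $L_{pp}>0$ along the axis. A horizontal curve parametrised by $s$ is a $\SW$--orbit if and only if
\begin{equation}\label{eq:orbit}
(L_p)'=L_h+L_pL_z.
\end{equation}
If it is a closed orbit, its multiplier is $\exp\int L_z\,ds$.
\end{lemma}
\begin{proof}
Pull $\SD$ back to a neighbourhood of the zero section in the normal bundle of $\gamma$, and let $s$ be the projection to $\NS^1$. Then $\SV=\SD\cap\ker ds$ is a line field. Take a hypersurface containing the axis and transverse to $\SV$. The normal bundle of the axis in it is $TM/\SD\cong\SE/\SD\oplus TM/\SE$, and the last summand is trivial by \eqref{eq:lines}. Choose corresponding normal coordinates $h,z$, and let $\sigma$ be the monodromy of $h$. Extend them to be constant along $\SV$. On the axis, $\SE=\ker dz$ and $\SD=\ker dh\cap\ker dz$.

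Let $Y\in\SD$ satisfy $ds(Y)=1$, and put $p=dh(Y)$, $L=dz(Y)$. These functions do not depend on $Y$ and vanish on the axis. If $V$ locally spans $\SV$, then $Vp=dh([V,Y])\ne0$ on the axis. So $(s,h,p,z)$ are coordinates, and $\SD$ has the stated form.

Now take $Y=\partial_s+p\partial_h+L\partial_z$. Then $\SE$ is spanned by $\SD$ and $Z=\partial_h+L_p\partial_z$, and
\[ [\partial_p,Z]=L_{pp}\partial_z,\qquad [Y,Z]=(YL_p-L_h-L_pL_z)\partial_z. \]
On the axis $\SE=\ker dz$ and $\SW=\langle Y\rangle$. This gives $L_p=0$, $L_h=0$ and $L_{pp}\neq0$ there. The same formulas give \eqref{eq:orbit}. The form $\alpha=dz-L\,ds-L_p(dh-p\,ds)$ defines $\SE$. If $W\in\SW$ has $ds(W)=1$, evaluation on $\partial_z$ shows that $\mathcal L_W\alpha=L_z\alpha$, which gives the multiplier.

Since $\gamma$ is resonant, the function $\exp(-\int_0^sL_z)$, computed on the axis, is periodic. Multiplying $z$ by it, and by $-1$ if necessary, we achieve $L_z=0$ and $L_{pp}>0$ on the axis.
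\end{proof}

\subsection{A normal form for the space of loops}

Let $C^\infty_\sigma$ be the space of smooth functions with $h(s+1)=\sigma h(s)$, with the $C^{r+1}$--topology. Given $N\geq1$, let $\SH\subset C^\infty_\sigma$ consist of the functions whose Fourier modes $\exp(\pi\sqrt{-1}\,js)$ vanish for $|j|\le N$. On $\SH$ we also use the euclidean norm $\|w\|^2=\int_0^1(w')^2$, without changing the topology. For a smooth function $f$ defined near $0\in\R^d$, set
\[ \SQ_f=\{(b,w)\in\R^d\times\SH: f(b)+\|w\|^2=0\},\qquad \Sigma_f=\{(b,0):f(b)=0,\ d_bf=0\}. \]

\begin{theorem}\label{thm:normal}
Let $\gamma\in\Res$. For large $N$ there is a smooth germ $f:(\R^d,0)\to(\R,0)$, critical at $0$, such that the germ of $(\HI(\SD),\Res)$ at $\gamma$ is homeomorphic to the germ of $\Diff(\NS^1)\times(\SQ_f,\Sigma_f)$ at $(\mathrm{id},0)$.

The Hessian of $f$ has nullity at most $3$ and index between $\tau(\gamma)$ and $\tau(\gamma)+2$. If the nullity is $3$, the index is $\tau(\gamma)$.
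\end{theorem}

We call $f$ a \emph{reduced function} of $\gamma$. Its construction follows the splitting lemma of Gromoll and Meyer \cite{GM}. Some care is needed because the Hessian controls only a norm much weaker than our topology.

\begin{proof}
\textsl{Step I. One equation.} In the model of Lemma \ref{lem:Monge}, a horizontal loop near $\gamma$ is in a unique way the composition of a diffeomorphism of $\NS^1$ near the identity with a graph $(s,h,h',z)$. Here $h\in C^\infty_\sigma$, and $z$ is a periodic solution of $z'=L(s,h,h',z)$. This accounts for the factor $\Diff(\NS^1)$.

Given a small pair $(h,\zeta)\in C^1_\sigma\times\R$, consider the equations
\[ z'=L(s,h,h',z)-\Phi,\quad \int_0^1z=\zeta;\qquad\qquad I'+L_zI=\nu,\quad\int_0^1I=1, \]
for periodic functions $z,I$ and constants $\Phi,\nu$. Since $dL=0$ on the axis, the implicit function theorem gives a unique solution near $(z,I,\Phi,\nu)=(0,1,0,0)$, depending smoothly on $(h,\zeta)$. The horizontal graphs correspond homeomorphically to the zeroes of $\Phi$ in $C^\infty_\sigma\times\R$.

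Differentiate the equation for $z$ once or twice, multiply by $I$, and integrate. Writing variations with dots, we get
\begin{align}
d\Phi(\dot h,\dot\zeta)&=\int_0^1I\,(L_h\dot h+L_p\dot h')\,ds+\nu\dot\zeta,\label{eq:first}\\
d^2\Phi(\dot h,\dot\zeta)&=\int_0^1I\,\operatorname{Hess}L(\dot h,\dot h',\dot z)\,ds,\label{eq:second}
\end{align}
where $\operatorname{Hess}L$ is the Hessian quadratic form in $(h,p,z)$. So a zero of $\Phi$ is critical if and only if $\nu=0$ and $(IL_p)'=IL_h$. The first condition is equivalent to $\int L_z=0$, and given it, the second is \eqref{eq:orbit}. Hence the critical zeroes of $\Phi$ are exactly the resonant graphs.

\textsl{Step II. Reduction.} Write $C^\infty_\sigma\times\R=B\oplus\SH$, where $B\cong\R^d$ consists of the low modes and the variable $\zeta$. For a variation $w\in\SH$ we have $\|w\|_{L^2}\le\|w\|/(\pi N)$. The linearised equation for $z$ also gives $|\dot z|_{C^0}=o(1)\|w\|$ as $(h,\zeta)\to0$ in $C^1$. Thus \eqref{eq:second} shows that, for large $N$ and on a $C^1$--neighbourhood of the origin,
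\begin{equation}\label{eq:convex}
C^{-1}\|w\|^2\le d^2\Phi(w)\le C\|w\|^2,\qquad w\in\SH.
\end{equation}

Let $\Pi$ be the projection onto the high modes. The differential of $\Phi$ vanishes on $\SH$ exactly when $\Pi(IL_h-(IL_p)')=0$. This expression is a smooth map $C^2_\sigma\times\R\to\Pi C^0_\sigma$. Its derivative at the origin along $\Pi C^2_\sigma$ is $\Pi J$, where
\[ Jw=L_{hh}w+L_{hp}w'-(L_{pp}w'+L_{hp}w)'. \]
The operator $\Pi J:\Pi C^2_\sigma\to\Pi C^0_\sigma$ is Fredholm of index zero, and it is injective by \eqref{eq:convex}. So the solutions form the graph of a smooth map $b\mapsto w^*(b)\in\Pi C^2_\sigma$.

On this graph $IL_h-(IL_p)'$ is a trigonometric polynomial. Since $IL_{pp}>0$, the triple $(h,z,I)$ then solves a smooth system of ordinary differential equations, whose parameters and initial values depend smoothly on $b$. Hence $w^*(b)(s)$ is smooth in $(b,s)$. Define
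\[ f(b)=\Phi(b+w^*(b)),\qquad G_b(w)=\Phi(b+w^*(b)+w)-f(b). \]
By \eqref{eq:convex}, $G_b$ is strictly increasing along rays, and $G_b(w)/\|w\|^2$ lies between two positive constants. Consider the map
\[ (b,w)\mapsto\big(b,\sqrt{G_b(w)}\,w/\|w\|\big),\qquad (b,0)\mapsto(b,0). \]
Both this map and its inverse multiply $w$ by a bounded scalar that is continuous for $w\ne0$. It is therefore a homeomorphism between neighbourhoods of the origin in the $C^{r+1}$--topology. It turns $\Phi$ into $f(b)+\|w\|^2$, and takes the critical zeroes of $\Phi$ to $\Sigma_f$.

\textsl{Step III. The Hessian.} Let $Q=d_0^2\Phi$. The graph of $d_0w^*$ is a $Q$--orthogonal complement of $\SH$, and $Q$ is positive on $\SH$. So $Q$ and $d_0^2f$ have the same index and nullity. At the origin $I=1$ and $\dot z=\dot\zeta$. A null vector of $Q$ therefore solves $J\dot h+\dot\zeta(L_{hz}-L_{pz}')=0$, and is determined by $(\dot h(0),\dot h'(0),\dot\zeta)$. The nullity is thus at most $3$.

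Restrict $Q$ to the subspace $\{\dot h(0)=\dot\zeta=0\}$, which has codimension $2$. By the Sturm--Morse index theorem, the index of the restriction is the number of zeroes in $(0,1)$ of a non--trivial solution of $J\dot h=0$ with $\dot h(0)=0$. Now $J\dot h=0$ is the linearisation of \eqref{eq:orbit} on $\SE/\SW=\{\dot z=0\}$, and in this plane $\SD/\SW=\{\dot h=0\}$. So these zeroes are the times at which $\hat\gamma(s)=\hat\gamma(0)$. The same holds for any other base point, which gives the bounds on the index. If the nullity is $3$, the subspace and $\ker Q$ together span the whole space, so restricting does not change the index.
\end{proof}

\subsection{The range in which the $h$--principle survives}

The direction of $w$ carries no topology. The next lemma says so with the size control that we need.

\begin{lemma}\label{lem:rotate}
Let $\SH_1\subset\SH$ have dimension $j+2$, and let $e_0\in\SH_1$ be a unit vector. Any continuous $w:\D^j\to\SH$ is homotopic to $\|w\|e_0$ through maps $w_t$ with $\|w_t\|=\|w\|$ and $|w_t|_{C^l}\le C_l|w|_{C^l}$ for all $l\geq1$. The constants $C_l$ depend only on $\SH_1$.
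\end{lemma}
\begin{proof}
Let $\Pi_1$ be the orthogonal projection onto $\SH_1$, and put $\hat w=w/\|w\|$ on $K=\{w\neq0\}$. The unit sphere of $\SH_1$ has dimension greater than $j$. So the map $\Pi_1\hat w/\|\Pi_1\hat w\|$, restricted to $\{\|\Pi_1\hat w\|\ge1/2\}$, extends to a map $e$ from $K$ to this sphere, and $e$ is homotopic to the constant $e_0$.

Since $\langle\hat w,e\rangle\ge-1/2$, the segment from $\hat w$ to $e$ has norm at least $1/2$. Normalise it, continue with the homotopy from $e$ to $e_0$, and multiply by $\|w\|$. The result has the form $w_t=cw+\|w\|y$ with $0\le c\le2$, $y\in\SH_1$ and $\|y\|\le2$. This gives the estimates, and shows that $w_t$ extends continuously by zero outside $K$.
\end{proof}

\begin{theorem}\label{thm:range}
Let $k\ge1$, and suppose that $\tau(\gamma)\ge k$ for all $\gamma\in\Res$. Then $\Res$ is $(k-1)$--negligible, and $\pi_j(\HI(\SD))\to\pi_j(\FHI(\SD))$ is bijective for $j<k$.
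\end{theorem}
\begin{proof}
We check the hypothesis of Lemma \ref{lem:local} in the normal form, leaving the component in $\Diff(\NS^1)$ unchanged. The index of $f$ is at least $k$. By the Morse lemma with parameters, there are coordinates $b=(a,c)$, with $a\in\R^k$, such that $f=f_0(c)-|a|^2$. Whether a point lies in $\SQ_f$, or in $\Sigma_f$, then depends only on $(|a|,c,\|w\|)$.

Let $(a,c,w)$ be a relative $j$--disc near the origin, with $j<k$. The map $a/|a|:K\to\NS^{k-1}$, defined on $K=\{a\ne0\}\subset\D^j$, is homotopic to a constant $e$. This is obvious if $k=1$. For $k\geq2$ it follows from Hopf's theorem, because $K$ is open in a disc of dimension at most $k-1$, and so $H^{k-1}(K;\Z)=0$. Multiply this homotopy by $|a|$, and apply Lemma \ref{lem:rotate} to $w$. We arrive at $(|a|e,c,\|w\|e_0)$ through relative discs. Then
\[ \big(\sqrt{|a|^2+t}\;e,\ c,\ \sqrt{\|w\|^2+t}\;e_0\big) \]
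lies in $\SQ_f\setminus\Sigma_f$ for small $t>0$. By the estimates in Lemma \ref{lem:rotate}, all of this takes place in any given neighbourhood of the origin, provided that the disc lies in a small enough one. The last claim now follows from Theorem \ref{thm:main}.
\end{proof}

\subsection{Clean orbits and Cartan prolongations}

\begin{definition}
A loop $\gamma\in\Res$ is \emph{clean of index $k$} if it has a reduced function that, in suitable coordinates, is a possibly degenerate quadratic form of index $k$.
\end{definition}

The next result shows in particular that $k$ is well defined and locally constant. The space $\SN$ in it is the homotopy link of \cite{Qu}. We set $\NS^{-1}=\emptyset$.

\begin{proposition}\label{prop:link}
Let $X\subset\HI(\SD)$ be open, and let $C$ be an open and closed subset of $X\cap\Res$ made of clean loops. Let $\SN$ be the space of paths $\omega:[0,1]\to X$ with $\omega^{-1}(C)=\{0\}$. Then the double mapping cylinder of the endpoint maps $C\leftarrow\SN\to X\setminus C$ is weakly equivalent to $X$, by $(\omega,t)\mapsto\omega(t)$. Over a loop of index $k$, the homotopy fibre of $\SN\to C$ is weakly equivalent to $\NS^{k-1}$. Consequently,
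\[ H_j(X,X\setminus C;\Z/2)\cong\bigoplus_{C'\in\pi_0(C)}H_{j-k(C')}(C';\Z/2). \]
\end{proposition}
\begin{proof}
For $O\subset C$ open, let $\SN_O$ be the set of paths starting in $O$, and put $X_O=(X\setminus C)\cup O$. Let $\Cyl_O$ be the double mapping cylinder of $O\leftarrow\SN_O\to X\setminus C$.

By Theorem \ref{thm:normal}, $C$ is covered by open subsets of $X$ of the form $O_0\times\SK$, which meet $C$ in $O_0\times\{0\}$. Here $\SK$ is a truncated cone
\[ \SK=\{(a_-,a_+,w):\ |a_-|^2=|a_+|^2+\|w\|^2,\ \ |a_-|+|w|_{C^l}<\delta\},\qquad a_-\in\R^k. \]
The space $\SK\setminus0$ is homotopy equivalent to the product of $\NS^{k-1}$ with an infinite dimensional sphere. The latter is weakly contractible, since compact families in it can be approximated by finite dimensional ones. Call $O$ \emph{small} if it is contained in one of the sets $O_0$.

Let $O$ be small. A compact family in $\SN_O$ can be shortened until its paths lie in $O\times\SK$. Given such a path $(c(t),y(t))$ and $\rho\in[0,1]$, replace $c(t)$ by $c((1-\rho)t)$, and replace $y(t)$ by $(t/\rho)\,y(\rho)$ for $t<\rho$. This retracts these paths onto the radial ones $t\mapsto(c,ty)$. Both deformations preserve starting points. So the inclusion of the radial paths, $O\times(\SK\setminus0)\to\SN_O$, is a weak equivalence, and so is its restriction to each fibre. Thus $\SN_O\to O$ is a quasifibration, or $\SN_O$ is empty if $k=0$. By the local criterion of Dold and Thom \cite[Satz 2.2]{DT}, the homotopy fibres of $\SN\to C$ are as stated.

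Moreover, $X_O$ is the union of the open sets $O\times\SK\simeq O$ and $X\setminus C$, which meet in $O\times(\SK\setminus0)$. Hence $\Cyl_O\to X_O$ is a weak equivalence for small $O$. Adding the collar $\SN\times(1/2,1]$ makes $\Cyl_O$ open in $\Cyl_C$, without changing its homotopy type or the fact that it maps to $X_O$. We obtain matching open covers of $\Cyl_C$ and $X$, and the map is a weak equivalence over all finite intersections. It is therefore a weak equivalence \cite[Corollary 4K.2]{Ha}. The last claim follows by excision and the Thom isomorphism.
\end{proof}

\begin{theorem}\label{thm:clean}
Suppose that all resonant loops are clean. Then $\HI(\SD)$ is weakly equivalent to the space obtained from $\FHI(\SD)$ by attaching a spherical fibration over $\Res$ along a section, by means of the map $\Res\to\FHI(\SD)$. The fibre over a loop of index $k$ is $\NS^k$. In particular,
\[ H_j(\HI(\SD);\Z/2)\cong H_j(\FHI(\SD);\Z/2)\oplus\bigoplus_{C\in\pi_0(\Res)}H_{j-k(C)}(C;\Z/2). \]
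\end{theorem}
\begin{proof}
Apply Proposition \ref{prop:link} with $X=\HI(\SD)$ and $C=\Res$, and replace $X\setminus\Res$ by $\FHI(\SD)$ using Theorem \ref{thm:main}. As maps from $\SN$ to $\FHI(\SD)$, the two endpoint maps are homotopic. So we obtain the double mapping cylinder of $\Res\leftarrow\SN\to\Res$, with one end glued to $\FHI(\SD)$. This cylinder is the fibrewise suspension of $\SN$. The formula follows from \eqref{eq:split}.
\end{proof}

Let $\xi$ be a contact structure on a closed connected $3$--manifold. The circle bundle $\PP(\xi)$ carries a tautological Engel structure. A \emph{Cartan prolongation of $m$ turns} is a fibrewise connected $m$--fold cover $M$ of $\PP(\xi)$, with the lifted structure. Its kernel is tangent to the fibres. Let $\hat M\to M$ be the double cover of orientations of $\SW$.

\begin{corollary}\label{cor:Cartan}
In a Cartan prolongation of $m$ turns,
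\[ H_j(\HI(\SD);\Z/2)\cong H_j(\FHI(\SD);\Z/2)\oplus\bigoplus_{i\ge1}H_{j+1-im}(\hat M;\Z/2). \]
The map $\pi_j(\HI(\SD))\to\pi_j(\FHI(\SD))$ is bijective for $j<m-1$. For $j=m-1$ it fails to be injective, for some base point. In particular, Theorem \ref{thm:range} is sharp for every $k$.
\end{corollary}
\begin{proof}
The holonomy of $\SW$ is trivial, so every closed orbit is resonant. The loops covering a fibre $i$ times form a space homotopy equivalent to $\hat M$, and they have $\tau=im-1$.

Near one of them, the graphs of the neighbouring orbits form a smooth family of critical zeroes of $\Phi$, parametrised by $(h,p,z)(0)$. It lies in the graph of $w^*$, so it gives a $3$--manifold of critical points of $f$. By Theorem \ref{thm:normal}, the nullity is exactly $3$ and the index is $im-1$. By the Morse--Bott lemma the loop is clean, and Theorem \ref{thm:clean} gives the formula.

Bijectivity for $j<m-1$ is Theorem \ref{thm:range}. If the map were also injective for $j=m-1$, the pair $(\HI(\SD),\HI(\SD)\setminus\Res)$ would be $(m-1)$--connected. But its homology in degree $m-1$ is non--zero.
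\end{proof}

\begin{remark}
For $m=1$, the summand $i=1$ comes from the isolated components found in \cite[Proposition 4]{PP}. For $r=\infty$ we may also take $X$ in Proposition \ref{prop:link} to be the space of all Engel knots. Its homology mod $2$ is then that of the formal knots plus the single summand $H_{j+1-m}(\hat M;\Z/2)$.
\end{remark}

\subsection{Perturbing the Engel structure}

We finish by showing that resonance can be destroyed, and that it can also be turned into an obstruction. The first statement is a form of the Kupka--Smale property in \cite[Theorem 3]{PP}; we prove the exact version that we used.

\begin{theorem}\label{thm:perturb}
Give the space of Engel structures on $M$ the $C^\infty$--topology.
\begin{enumerate}
\item The structures without resonant orbits form a residual set.
\item A structure with a resonant orbit is a limit of structures for which $\HI\to\FHI$ is not injective in homology mod $2$.
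\end{enumerate}
Hence $\HI(\SD)\to\FHI(\SD)$ is a weak equivalence for all $\SD$ in an open set if and only if no structure in that set has a resonant orbit.
\end{theorem}
\begin{proof}
(1) Fix a metric and $T>0$. Resonant orbits of constant speed and length at most $T$, for a convergent sequence of structures, subconverge to such an orbit for the limit. So having none is an open condition, and it is enough to prove that it is dense.

Let $\gamma$ be such an orbit for $\SD$, covering a simple orbit $i$ times. The model of the simple orbit is embedded near the axis. Deform $\SD$ by replacing $L$ with $L+a\chi$, where $a$ is small and $\chi$ is a cut--off function equal to $1$ near the axis. Let $R_a$ be the $i$--th return map of the transversal $\{s=0\}$, with coordinates $y=(h,p,z)$. Let $\alpha_a$ be the form defining $\SE_a$ on it, normalised by $\alpha_a(\partial_z)=1$. Set
\[ g(y,a)=(\alpha_a)_y\big(R_a(y)-y\big). \]
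At a fixed point of multiplier $1$ we have $g=0$ and $\partial_yg=\alpha_a\circ(dR_a-\mathrm{id})=0$. On the other hand, $z'=L+a$ along orbits near the axis, and $dL=0$ on it, so $\partial_ag(0,0)=i$. Hence $\partial_ag(\cdot,0)\ne0$ on a closed ball around the origin.

By compactness, the interiors of finitely many such balls $B_1,\dots,B_N$ account for all the resonant orbits of length at most $T$, both for $\SD$ and for nearby structures. Writing nearby plane fields as graphs over $\SD$, add the $N$ deformations to obtain a family $\SD_a$, with $a\in\R^N$ small. The corresponding functions $g_l(y,a)$ satisfy $\partial_{a_l}g_l\ne0$ on $B_l$, so each $\{g_l=0\}$ is a smooth hypersurface. If $\SD_a$ has a resonant orbit of length at most $T$, then $a$ is a critical value of the projection of one of these hypersurfaces to $\R^N$. Density follows from Sard's theorem.

(2) By Example \ref{ex:Engel} there is a simple resonant orbit $\gamma$. In its model, replace $L$ with $L+t\chi\cdot(h^2+z^2)$, for small $t>0$. This is still a model as in Lemma \ref{lem:Monge}. By \eqref{eq:second}, the Hessian $Q$ becomes
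\[ Q_t=Q+2t\Big(\int_0^1\dot h^2+\dot\zeta^2\Big). \]
The kernels of the $Q_t$, $t>0$, are mutually $Q$--orthogonal, and $Q$ is negative on each of them. Since $Q$ has finite index, $Q_t$ is non--degenerate for all small $t>0$.

By the Morse lemma, $\gamma$ is then clean and $\Sigma_f$ is a point. So the reparametrisations of $\gamma$ form an open and closed subset $C\subset\Res$. The group $H_*(\HI,\HI\setminus C;\Z/2)$ is non--zero by Proposition \ref{prop:link}, and it is a direct summand of $H_*(\HI,\HI\setminus\Res;\Z/2)$. We conclude by \eqref{eq:split}.

The final claim follows from (2) and Theorem \ref{thm:main}.
\end{proof}

\end{document}
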